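# A short proof of persistence and permanence for cooperative functional differential equations with infinite delay

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an elementary proof of Faria's persistence and permanence theorems for cooperative functional differential equations (FDEs) with infinite delay, for all positive, bounded and continuous initial data. The proof follows one solution at a time and truncates its history at a constant vector. It needs no auxiliary equation, no comparison theorem and no precompactness of orbits. One of the six original hypotheses can be dropped, and so can uniqueness of solutions.

*Keywords*: infinite delay, persistence, permanence, quasimonotone condition, fluctuation lemma.

## 1. Introduction

We study the long-time behavior of positive solutions to cooperative systems of FDEs with infinite delay of the form
$$
x_i'(t)=F_i(x_t)-x_i(t)G_i(x_t),\qquad i=1,\dots,n, \tag{1.1}
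$$
where $x_t(s)=x(t+s)$ for $s\le 0$, and $F,G$ are continuous in a norm that gives little weight to the remote past. Faria [3, Theorems 3.1 and 3.2] gave conditions for the persistence and the permanence of (1.1). In the latter case she showed that all solutions are asymptotically enclosed between two fixed positive equilibria. The difficulty is that a positive initial function on $(-\infty,0]$ may have infimum zero, and then no positive constant lies below it.

The proof in [3] introduces a family of auxiliary systems, with an extra mortality $\delta>0$. The given solution is compared with their solutions by means of two modified histories. Monotone semiflow theory [8] and precompactness of orbits then show that solutions with suitable constant data converge to equilibria. A further argument shows that these limits do not depend on the constants chosen, and finally $\delta$ is sent to zero. We know of no other proof in this generality; the later permanence criteria in [4,5] concern bounded delays.

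Our proof repeats one operation, the componentwise minimum. Let $f$ denote the right-hand side of (1.1). The minimum of $x_t$ and a small constant vector shows that the solution cannot reach that vector. The minimum of $x_t$ and a vector close to $a=\liminf_{t\to\infty}x(t)$ shows that $f(a)\le 0$. The minimum of two vectors shows that this inequality has a least positive solution, which is an equilibrium. Upper bounds come from maxima in the same way. Only elementary calculus is used, and no step relies on a cited result.

The ingredients have precedents. The choice of the memory length in Lemma 3.1, the use of a minimum on the remote past, and the inequality $f(Lq)<0$ in Lemma 3.2 come from [3]. Arguments at a first contact time are classical [8, Chapter 5]. The fluctuation lemma goes back to [7], and Faria applied it to particular models with infinite delay in [2] and [3, Section 5]. For bounds on lower and upper limits through algebraic systems, see also [6]; a related principle is the method of half-relaxed limits [1]. The least element argument is a finite-dimensional form of Perron's method, known for Z-functions from Tamir [9]. Our contribution is to show that truncation lets these tools act directly on the abstract system (1.1), where they replace both the auxiliary systems and the semiflow theory.

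Section 2 fixes the notation. Section 3 contains the proofs of persistence (Theorem 3.1) and permanence (Theorem 3.2). Section 4 records what the same proofs give for non-autonomous systems.

## 2. Preliminaries: phase space and notation

Let $g:(-\infty,0]\to[1,\infty)$ be continuous and nonincreasing, with $g(0)=1$ and $g(s)\to\infty$ as $s\to-\infty$. Write $|\cdot|$ for the maximum norm on $\mathbb R^n$. The space $BC$ of bounded continuous functions $(-\infty,0]\to\mathbb R^n$ carries the norm
$$
\|\phi\|_g=\sup_{s\le 0}\frac{|\phi(s)|}{g(s)}.
$$
This is the norm induced by either of the phase spaces $C_g^0$ and $UC_g$ of [3]. We have $|\phi(0)|\le\|\phi\|_g\le\|\phi\|_\infty$ and, for every $r>0$,
$$
\|\phi\|_g\le \max_{-r\le s\le 0}|\phi(s)|+\frac{\|\phi\|_\infty}{g(-r)}. \tag{2.1}
$$
As a consequence:

**(C)** if a uniformly bounded sequence in $BC$ converges to $\phi\in BC$ uniformly on compact intervals, then it converges to $\phi$ in the norm $\|\cdot\|_g$.

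Vectors are identified with constant functions. Inequalities, lower and upper limits, the minimum $\phi\wedge\psi$ and the maximum $\phi\vee\psi$ are all understood componentwise and pointwise. In particular, $a>0$ means that every component of $a$ is positive. Set
$$
BC_+=\{\phi\in BC:\phi\ge 0\},\qquad BC_0=\{\phi\in BC:\phi(s)>0\text{ for all }s\le 0\}.
$$
We write
$$
\phi\le_i\psi\quad\text{if}\quad \phi,\psi\in BC_+,\quad \phi\le\psi\quad\text{and}\quad \phi_i(0)=\psi_i(0).
$$

For completeness, we include the fluctuation lemma with a proof.

**Lemma 2.1.** *Let $u:[0,\infty)\to\mathbb R$ be differentiable, and let $\ell$ be its lower limit or its upper limit at $\infty$. If $\ell$ is finite, there are $t_k\to\infty$ with $u(t_k)\to\ell$ and $u'(t_k)\to 0$.*

*Proof.* Replacing $u$ by $-u$ if necessary, let $\ell$ be the lower limit. Take $s_k\to\infty$ with $s_k\ge1$ and $u(s_k)\to\ell$, and let $t_k$ minimize $u(t)+(t-s_k)^2$ on $[s_k-1,s_k+1]$. Since $u(t_k)+(t_k-s_k)^2\le u(s_k)$ and $\liminf_k u(t_k)\ge\ell$, we get $u(t_k)\to\ell$ and $t_k-s_k\to0$. For large $k$ the minimum is therefore interior, and $u'(t_k)=-2(t_k-s_k)\to0$. ∎

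## 3. Main results

Consider system (1.1) with positive initial data, written as
$$
x'(t)=f(x_t),\qquad x_0=\varphi\in BC_0, \tag{3.1}
$$
where
$$
f_i(\phi)=F_i(\phi)-\phi_i(0)G_i(\phi),\qquad 1\le i\le n. \tag{3.2}
$$
As in [3], we assume that $F,G:BC\to\mathbb R^n$ are continuous and map bounded sets to bounded sets, and that each problem (3.1) has a local solution. We do not require it to be unique. In this section, a *solution* is any non-continuable solution of (3.1), and $[0,T)$ is its interval of existence.

The hypotheses, each imposed for all $i=1,\dots,n$, keep their labels from [3].

- **(A1)** If $\phi\le_i\psi$, then $F_i(\phi)\le F_i(\psi)$ and $G_i(\phi)\ge G_i(\psi)$.
- **(A3)** There is $c>0$ such that $F_i(\psi)-F_i(\phi)\le c\|\psi-\phi\|_g$ whenever $\phi\le_i\psi$.
- **(A4)** $F(\alpha a)\ge\alpha F(a)$ for all vectors $a\ge0$ and all $\alpha\in(0,1)$.
- **(A5)** There is a vector $v\ge0$ such that $F_i(v)>v_iG_i(0)$ for all $i$.
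- **(A6)** There is a vector $q\ge0$ such that $F_i(q)<q_iG_i(Lq)$ for all $i$ and all $L\ge1$.

The remaining hypothesis of [3], a uniform continuity condition (A2) on $G$, is not needed.

By (A1), $f$ satisfies the quasimonotone condition

**(Q)** if $\phi\le_i\psi$, then $f_i(\phi)\le f_i(\psi)$.

The inequalities in (A5) survive a small change of $v$, so we take $v>0$. Under (A1) and (A4), the vector $q$ is automatically positive. Indeed, (A4) gives $F(0)\ge0$, so $q_i=0$ would imply $F_i(q)\ge F_i(0)\ge0$, contrary to (A6).

**Definition 3.1.** System (1.1) is *persistent* in $BC_0$ if every solution is defined on $[0,\infty)$ and has $\liminf_{t\to\infty}x(t)>0$. It is *permanent* in $BC_0$ if, moreover, there are $m,M>0$, independent of the solution, such that each solution satisfies $m\le x_i(t)\le M$ for all $i$ and all sufficiently large $t$.

The first lemma shows that a lower bound on a fixed finite part of the history is enough to push a solution upwards.

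**Lemma 3.1.** *Assume (A1) and (A3)–(A5). There are $r>0$ and $\varepsilon_0\in(0,1)$ such that $f_i(\phi)>0$ whenever*
$$
0<\varepsilon\le\varepsilon_0,\qquad \phi\in BC_+,\qquad \phi\ge\varepsilon v\ \text{ on }[-r,0],\qquad \phi_i(0)=\varepsilon v_i.
$$

*Proof.* By (A5) and the continuity of $G$ at $0$, we can choose $r$ large and $\varepsilon_0$ small so that, for all $i$,
$$
F_i(v)-\frac{c|v|}{g(-r)}-v_iG_i(\psi)>0\qquad\text{if }\ \|\psi\|_g\le\varepsilon_0|v|.
$$
Put $\psi=\phi\wedge\varepsilon v$. Then $\psi\le_i\phi$, $\psi\le_i\varepsilon v$ and $\|\psi\|_g\le\varepsilon|v|$. Since $\psi=\varepsilon v$ on $[-r,0]$, (2.1) gives $\|\varepsilon v-\psi\|_g\le\varepsilon|v|/g(-r)$. Using (Q), (A3) and (A4) in turn,
$$
f_i(\phi)\ge f_i(\psi)\ge F_i(\varepsilon v)-\frac{c\varepsilon|v|}{g(-r)}-\varepsilon v_iG_i(\psi)\ge\varepsilon\Big[F_i(v)-\frac{c|v|}{g(-r)}-v_iG_i(\psi)\Big]>0. \qquad ∎
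$$

This yields the persistence theorem [3, Theorem 3.1].

**Theorem 3.1.** *Assume (A1) and (A3)–(A5). For every solution there is $\varepsilon>0$ such that $x(t)>\varepsilon v$ on $[0,T)$. In particular, if all solutions are defined on $[0,\infty)$, then (1.1) is persistent in $BC_0$.*

*Proof.* Choose $\varepsilon\in(0,\varepsilon_0]$ with $\varphi>\varepsilon v$ on the compact interval $[-r,0]$. If the assertion fails, there is a first time $t_0>0$ at which $x_i(t_0)=\varepsilon v_i$ for some $i$. Then $x_i'(t_0)\le0$. But $x_{t_0}\in BC_+$ and $x_{t_0}\ge\varepsilon v$ on $[-r,0]$, so Lemma 3.1 gives $x_i'(t_0)=f_i(x_{t_0})>0$, a contradiction. ∎

Before turning to permanence, we bound the solutions from above.

**Lemma 3.2.** *Assume (A1) and (A3)–(A6). Then:*

*(i) $f_i(\phi)<0$ whenever $L\ge1$ and $\phi\le_i Lq$;*

*(ii) every solution is defined and bounded on $[0,\infty)$.*

*Proof.* (i) By (A4), $F(Lq)\le LF(q)$. Hence (Q) and (A6) give
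$$
f_i(\phi)\le f_i(Lq)\le L\,[F_i(q)-q_iG_i(Lq)]<0 .
$$

(ii) The solution is positive by Theorem 3.1. Choose $L\ge1$ with $\varphi<Lq$. At a first time $t_0>0$ with $x_i(t_0)=Lq_i$ for some $i$, we would have $x_i'(t_0)\ge0$ and $x_{t_0}\le_iLq$, contradicting (i). Thus $\varepsilon v<x(t)<Lq$ on $[0,T)$, and $x'(t)=f(x_t)$ is bounded there.

If $T<\infty$, then $x$ extends continuously to $T$, with $x_T\in BC_0$, and $x'(t)\to f(x_T)$ as $t\to T^-$ by (C). A local solution with initial function $x_T$ then continues $x$ beyond $T$, which is impossible. ∎

We can now prove the permanence theorem [3, Theorem 3.2].

**Theorem 3.2.** *Assume (A1) and (A3)–(A6). Then (1.1) is permanent in $BC_0$. More precisely, it has a least positive equilibrium $x^*$ and a greatest positive equilibrium $y^*$, and every solution satisfies*
$$
x^*\le\liminf_{t\to\infty}x(t)\le\limsup_{t\to\infty}x(t)\le y^*. \tag{3.3}
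$$

*Proof.* Consider the sets of vectors
$$
S^-=\{a\in\mathbb R^n: a>0,\ f(a)\le0\},\qquad S^+=\{b\in\mathbb R^n: b\ge0,\ f(b)\ge0\}.
$$

**Claim 1.** For every solution, $a=\liminf_{t\to\infty}x(t)$ belongs to $S^-$, and $b=\limsup_{t\to\infty}x(t)$ belongs to $S^+$.

By Theorem 3.1 and Lemma 3.2, $a$ and $b$ are positive and finite. Fix $i$. Lemma 2.1 gives $t_k\to\infty$ with $\lambda_k:=x_i(t_k)/a_i\to1$ and $x_i'(t_k)\to0$. Put
$$
\psi_k=x_{t_k}\wedge\lambda_ka,\qquad\text{so that}\qquad \psi_k\le_i x_{t_k}.
$$
These functions are uniformly bounded. For $s$ in any compact interval $[-\rho,0]$,
$$
\Big(\inf_{t\ge t_k-\rho}x(t)\Big)\wedge\lambda_ka\le\psi_k(s)\le\lambda_ka,
$$
and both bounds tend to $a$. Hence $\|\psi_k-a\|_g\to0$ by (C), and (Q) yields
$$
f_i(a)=\lim_k f_i(\psi_k)\le\lim_k x_i'(t_k)=0 .
$$

For $b$, choose $t_k\to\infty$ with $\lambda_k:=x_i(t_k)/b_i\to1$ and $x_i'(t_k)\to0$, and put $\psi_k=x_{t_k}\vee\lambda_kb$. Now $x_{t_k}\le_i\psi_k$, and the $\psi_k$ are uniformly bounded because $x$ is bounded on $\mathbb R$. On $[-\rho,0]$ they lie between $\lambda_kb$ and $(\sup_{t\ge t_k-\rho}x(t))\vee\lambda_kb$. So $\|\psi_k-b\|_g\to0$, and $f_i(b)\ge\lim_kx_i'(t_k)=0$.

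**Claim 2.** $S^-$ has a least element $x^*$, $S^+$ has a greatest element $y^*$, and both are positive equilibria.

We have $q\in S^-$ by Lemma 3.2(i). For $a\in S^-$, let $\varepsilon=\min_j a_j/v_j$, attained at $j=i$. If $\varepsilon\le\varepsilon_0$, Lemma 3.1 would give $f_i(a)>0$. Therefore $S^-=\{a\ge\varepsilon_0v: f(a)\le0\}$, a nonempty closed set of positive vectors. Let $x^*$ minimize the sum of the coordinates on $S^-$.

Take any $a\in S^-$. For each $i$, either $a\wedge x^*\le_i a$ or $a\wedge x^*\le_i x^*$, so $a\wedge x^*\in S^-$ by (Q). Minimality of the sum forces $a\wedge x^*=x^*$, that is, $x^*\le a$.

Suppose that $f_i(x^*)<0$ for some $i$, and decrease the $i$th coordinate of $x^*$ slightly. Then $f_i$ stays negative by continuity, and the other $f_j$ do not increase, by (Q). This gives an element of $S^-$ with a smaller sum, a contradiction. Hence $f(x^*)=0$.

Similarly, $\varepsilon_0v\in S^+$ by Lemma 3.1. For $b\in S^+$, the number $L=\max_jb_j/q_j$ is less than $1$ by Lemma 3.2(i), so $S^+$ is compact. Let $y^*$ maximize the sum of the coordinates on $S^+$. By (Q), $b\vee y^*\in S^+$ for every $b\in S^+$, whence $b\le y^*$. In particular $y^*\ge\varepsilon_0v>0$. If $f_i(y^*)>0$, a slight increase of the $i$th coordinate would give an element of $S^+$ with a larger sum. Hence $f(y^*)=0$.

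The two claims give (3.3), and thus permanence with $m=\frac12\min_ix_i^*$ and $M=2|y^*|$. Every positive equilibrium belongs to $S^-\cap S^+$, and so lies between $x^*$ and $y^*$. ∎

**Corollary 3.1** (cf. [3, Corollary 3.2])**.** *Assume (A1) and (A3)–(A6). If (1.1) has only one positive equilibrium, then every solution with initial function in $BC_0$ converges to it.*

**Remark 3.1.** The comments preceding the theorems in [3] propose two variants of the hypotheses. The first replaces (A6) by (A6′): $f(Lq)<0$ for all $L\ge1$. Our proof covers this, since (A6) was used only to obtain $q>0$ and that inequality, and (A6′) gives $q>0$ in the same way.

The second replaces (A4) and (A5) by (A5′): $f(lv)>0$ for $0<l\le1$. With infinite delay, this variant does not imply persistence. Take $n=1$, $g(s)=1-s$, $G=0$ and
$$
F(\phi)=h(\phi(0))-\sup_{s\le0}\frac{\phi(0)-\phi(s)}{1-s},
$$
where $h$ is globally Lipschitz, $h(u)=u^6$ on $[0,1]$, and $h<0$ on $[2,\infty)$. Then $F$ is globally Lipschitz, and (A1)–(A3), (A5′) and (A6′) hold, with $v=1$ and $q=2$.

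Let $\varphi(s)=\frac1{4(1-s)}$ and $w(t)=\frac12(1+2t)^{-1/5}$. The solution stays positive, since $x'\ge -x$ while $0<x\le 1$, and it starts below $w$. At a first time $t>0$ with $x(t)=w(t)$, we have $x'(t)\ge w'(t)$. However, taking $s=-2t$ in the supremum and using $\varphi(-t)\le w(t)/2$ gives
$$
x'(t)\le\Big(\frac1{32}-\frac12\Big)\frac{w(t)}{1+2t}<-\frac25\,\frac{w(t)}{1+2t}=w'(t).
$$
Hence $0<x(t)<w(t)$ for all $t\ge0$, and $x(t)\to0$. The theorems as stated in [3] are not affected by this example.

## 4. Persistence and permanence for non-autonomous systems

The arguments above use only differential inequalities. They therefore also give [3, Theorem 4.1], again without a comparison theorem. Consider
$$
x'(t)=f(t,x_t),\quad t\ge0,\qquad x_0\in BC_0, \tag{4.1}
$$
with $f$ continuous, and suppose that the solutions are defined on $[0,\infty)$. Let $f^l$ and $f^u$ be autonomous maps of the form (3.2), each built from a continuous pair $(F,G)$.

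**Theorem 4.1.** *(i) Suppose that $f(t,\phi)\ge f^l(\phi)$ for $t\ge0$ and $\phi\in BC_+$, and that the pair defining $f^l$ satisfies (A1) and (A3)–(A5). Then (4.1) is persistent in $BC_0$.*

*(ii) Suppose also that $f(t,\phi)\le f^u(\phi)$ for $t\ge0$ and $\phi\in BC_+$, and that the pair defining $f^u$ satisfies (A1), (A4) and (A6). Then (4.1) is permanent in $BC_0$, and (3.3) holds with $x^*$ the least positive zero of $f^l$ and $y^*$ the greatest positive zero of $f^u$ in $\mathbb R^n$.*

*Proof.* Lemma 3.1 applies to $f^l$, and the proof of Theorem 3.1 needs only $x'(t)\ge f^l(x_t)$ at times when $x_t\in BC_+$. This proves (i).

For (ii), the proof of Lemma 3.2(i) uses only (A1), (A4) and (A6), so it applies to $f^u$. With $x'(t)\le f^u(x_t)$, the first contact argument in Lemma 3.2(ii) bounds each solution. Define $S^-$ using $f^l$, and $S^+$ using $f^u$. The two differential inequalities give the two halves of Claim 1. Since $f^l(q)\le f^u(q)<0$ and $f^u(\varepsilon_0v)\ge f^l(\varepsilon_0v)>0$, we still have $q\in S^-$ and $\varepsilon_0v\in S^+$. The rest of the proof of Claim 2 is unchanged. ∎
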